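\documentclass[a4paper,10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theo}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{coro}[definition]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Arbitrary long time behavior in the nonlocal Fisher-KPP equation with a symmetric competition kernel}
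\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Does a population which diffuses and competes nonlocally always settle at an equilibrium? We consider the most classical case, the equation $\p_t g=m\,\p_x^2g+g(1-I*g)$ with an even positive kernel, on a circle or on an interval with reflecting ends. We prove that its long time behavior can be arbitrary. Given any smooth flow on a closed manifold, there are a diffusion rate and a kernel for which an open and dense set of solutions converges to a finite dimensional manifold carrying this flow, up to neutral phase variables and an arbitrarily small error. In particular, typical solutions can be periodic or chaotic, although the environment is homogeneous and the competition is symmetric. The kernel can be taken as close as we wish to any smooth positive definite kernel, such as the Gaussian, for which all solutions converge. On the line, a single generic kernel produces all these behaviors as the diffusion rate and the spatial period vary.
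\end{abstract}

\let\thefootnote\relax
\footnotetext{{\bf AMS Class. No:} 35K57, 35B40, 35Q92, 37L10, 37D10}

\section*{Introduction}

Individuals do not only compete with those who occupy exactly the same place. When the range of competition is taken into account, the individual-based model of Champagnat and M\'el\'eard \cite{CM} leads, for a large population with a single type, to the equation
\begin{equation}\label{eq:general}
\p_t g=m\Delta g+\Big(a(x)-\int_{\mathcal X}I(x,y)g(t,y)\,dy\Big)g\quad\text{in }\mathcal X,\qquad \p_n g=0\quad\text{on }\p\mathcal X .
\end{equation}
The same equation describes selection and mutation when $x$ is a trait \cite{GVA}. Its long time behavior matters for adaptive dynamics, where a rare mutant is tested against a resident population which is supposed to be at equilibrium.\\

\noindent Leman, M\'el\'eard and Mirrahimi \cite{LMM} proved convergence to a steady state, for one or two types, when $I(x,y)$ depends only on $y$. They left open the long time behavior of \eqref{eq:general} for a general kernel. Coville \cite{Co} also obtained convergence for one type, and treated small perturbations of such kernels. Recent works show that convergence may fail for kernels of the form $b(x)c(y)$. Coville and Girardin \cite{CG} gave a discrete example with an unstable equilibrium, and Lou and Xin \cite{LX} constructed Hopf bifurcations on an interval. These examples rely on heterogeneous coefficients.\\

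\noindent The most studied case of \eqref{eq:general} has neither heterogeneity nor asymmetry. It is the nonlocal Fisher-KPP equation
\begin{equation}\label{eq:main}
\p_t g=m\,\p_x^2 g+g\,(1-I*g),\qquad g(0,\cdot)=g^0,
\end{equation}
where $I$ is an even probability density. In a bounded domain, all positive solutions tend to $1$ if $I$ is positive definite (Pouchol \cite{Po}; see \cite{BNPR} for steady states and fronts on the line). Otherwise the state $1$ undergoes a Turing instability when $m$ decreases, and stationary patterns appear \cite{GVA,HR,FH,NBLM}. There are reasons to expect that these patterns are the whole story: the linearization at $1$ is self-adjoint, and the equation has a Lyapunov functional both when $m=0$ (see \cite{JR}) and when the competition is local. To our knowledge, it was not known whether \eqref{eq:main}, on a circle or an interval, can have a solution which does not approach the set of steady states.\\

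\noindent Our main results (Theorems \ref{theo:main} and \ref{theo:generic}) show that the long time behavior of \eqref{eq:main} is as rich as that of all finite dimensional flows. Any flow on a closed manifold can be reproduced, up to a small error, by a suitable choice of $m$ and $I$. The statement is global, since this flow governs an open and dense set of solutions. The kernel can be chosen arbitrarily close to any smooth positive definite kernel, and in particular to the constant kernel covered by \cite{LMM} or to the Gaussian. The Gaussian kernel was known to be borderline for the formation of clusters \cite{PLHA}; it turns out to be borderline for every kind of dynamics. Hence the convergence theorem of \cite{LMM} has no extension to general kernels, even to symmetric kernels in a homogeneous environment, and even for generic initial conditions.\\

\noindent Realizing prescribed vector fields on invariant manifolds is an idea of Pol\'a\v cik \cite{Pol}, developed in \cite{DP,Va}. Fiedler and Pol\'a\v cik \cite{FP} applied it to one dimensional equations with a nonlocal term. In these works the nonlinearity, the domain or some space dependent coefficients are designed for the purpose. For ordinary differential equations of competition, results in this spirit are due to Smale \cite{Sm}, Kozlov and Vakulenko \cite{KV}, and Andrade, Frongillo and Piliouras \cite{AFP}; they use asymmetric interactions. In \eqref{eq:main}, the nonlinearity and the domain are fixed, and the only freedom is a real Fourier multiplier. The asymmetry has to be created by the interplay between diffusion and competition.\\

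\noindent In Section \ref{sec:threshold} we build kernels for which many Fourier modes become unstable together. We prove that the state $1$ is globally attracting at this threshold, and we compute the amplitude equations up to order five. Section \ref{sec:results} contains the main theorems and some examples. Section \ref{sec:proof} is devoted to their proofs.\\

\noindent The analysis combines an entropy inequality, a center manifold reduction and the persistence of normally hyperbolic manifolds.\\

\noindent Notation:

\noindent We set $\T=\R/2\pi\mathbb Z$ and denote by $\av f$ the mean of $f$. We write $\hat f(k)=\av{fe^{-ikx}}$ and $I*g(x)=\av{I(x-\cdot)g}$. A \emph{kernel} is a continuous, even and positive function on $\T$ with mean $1$. We treat two settings at once.
\begin{itemize}
\item In the \emph{periodic setting}, $\CH=H^1(\T)$ and $\K=\mathbb C$.
\item In the \emph{Neumann setting}, $\CH$ is the space of even functions of $H^1(\T)$ and $\K=\R$. Equation \eqref{eq:main} is then \eqref{eq:general} with $\mathcal X=(0,\pi)$, $a\equiv1$ and the symmetric kernel $\frac1{2\pi}(I(x-y)+I(x+y))$.
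\end{itemize}
The norm of $\CH$ is $\|\cdot\|$, and $\CH_+$ is the set of nonnegative nonzero elements of $\CH$. Finally $\U=\{z\in\K,\ |z|=1\}$, which is either a circle or $\{\pm1\}$.

\section{The homogeneous state at a multiple Turing threshold}\label{sec:threshold}

Let $N\ge2$, $L\ge1$ and $K>6\cdot7^N$ be integers. For $1\le j\le N$ we set
$$
k_j=L(K+7^j),\qquad \nu=\frac1{KL},\qquad \omega_j=\nu k_j=1+\frac{7^j}{K},\qquad \kappa_j=\omega_j^2 .
$$
These frequencies have no resonance of low order:
\begin{equation}\label{eq:nonres}
c\in\mathbb Z^N,\quad \sum|c_j|\le6,\quad \sum c_jk_j=0\quad\Longrightarrow\quad c=0 .
\end{equation}
Indeed, the size of $K$ forces $\sum c_j=0$ and $\sum c_j7^j=0$, so that the first nonzero $c_j$ would be a multiple of $7$. Let $\Sigma_1=\{\pm k_j\}$ and $\Sigma_-=\{k_j-k_l,\ j\ne l\}$.

We write $m=\mu\nu^2$ and take $\mu t$ as the new time. Then $v=g-1$ solves
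\begin{equation}\label{eq:v}
\p_tv=\nu^2\p_x^2v-\Psi v-v\,\Psi v,
\end{equation}
where $\Psi$ is the Fourier multiplier with symbol $\psi(k)=\hat I(k)/\mu$. The linear damping rate of the mode $k$ is
$$
\delta(k)=\nu^2k^2+\psi(k).
$$

\begin{definition}\label{def:critical}
Let $\beta\in(0,1/2)$. The pair $(m,I)$ is \emph{$\beta$-critical} if $K\ge1/\beta$ and
\begin{itemize}
\item[(i)] $\delta(k)=0$ for $k\in\Sigma_1$,
\item[(ii)] $|\delta(k)-2/3|\le\beta$ for $k\in\Sigma_-$,
\item[(iii)] $\psi(k)\ge0$ for $k\notin\Sigma_1\cup\Sigma_-$, and $\sum_{k\notin\Sigma_1\cup\Sigma_-}1/\delta(k)\le\beta$.
\end{itemize}
\end{definition}

\noindent We denote by $\PP$ and $\PP_-$ the projections on the frequencies $\Sigma_1$ and $\Sigma_-$. From now on $a$ stands for $\PP v$, and
$$
A_j=\hat v(k_j)\in\K,\qquad \rho_j=|A_j|^2,\qquad R=\sum_j\rho_j .
$$

\subsection{Convergence to the homogeneous state}

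A critical kernel is not positive definite. We show that it nevertheless has no attractor other than $1$.

\begin{theo}[{\bf Global attraction at the threshold}]\label{theo:global}
There exists $\beta_0>0$, depending only on $N$, with the following property. Let $(m,I_c)$ be $\beta$-critical with $\beta\le\beta_0$, and let $d>0$. For every kernel $I$ close enough to $I_c$ in $C(\T)$, and every $g^0\in\CH_+$, the solution of \eqref{eq:main} satisfies $\|g(t)-1\|\le d$ for $t\ge T$. The time $T$ is locally uniform with respect to $g^0$.
\end{theo}

\begin{proof}
We use the classical entropy $E(g)=\av{g-1-\log g}$, as in \cite{Po}. Along positive solutions, $\frac d{dt}E(g)=-\CD(g)$, where
$$
\CD(g)=\nu^2\Big\langle\Big(\frac{\p_xg}{g}\Big)^2\Big\rangle+\av{v\,\Psi v}.
$$
The main point is the following lemma, which is proved below.

\begin{lemma}\label{lem:dissip}
If $(m,I)$ is $\beta$-critical and $\beta\le\beta_0(N)$, then $\CD(g)>0$ for every positive $g\in H^1(\T)$ other than $1$.
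\end{lemma}

\noindent The kernels near $I_c$ satisfy $0<I_-\le I\le I_+$ with fixed constants. Thus
$$
\av g\,(1-I_+\av g)\le\mu\frac d{dt}\av g\le\av g\,(1-I_-\av g).
$$
So solutions are global, and $\av g\in[1/(2I_+),2/I_-]$ after a time which is locally uniform in $g^0$. From then on, $1-I*g$ is uniformly bounded. By the upper and lower bounds on the heat kernel of $\T$ and by parabolic regularity, two units of time later $g$ stays in a fixed compact set $\mathcal C\subset\CH$ of positive functions.

If the theorem were false, there would be kernels $I_n\to I_c$, times $t_n\to\infty$ and solutions $g_n$ staying in $\mathcal C$ for $t\ge0$, with $\|g_n(t_n)-1\|>d$. A subsequence of $g_n(t_n+\cdot)$ converges to an entire solution $g$ for the kernel $I_c$, with values in $\mathcal C$ and $g(0)\ne1$. Since $E$ is bounded on $\mathcal C$, the function $\CD(g(t))$ is integrable on $\R$. By Lemma \ref{lem:dissip} and compactness, $g(t)\to1$ along a sequence of times tending to $-\infty$. As $E$ is nonincreasing, we get $E(g(0))=0$, a contradiction.
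\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dissip}]
Suppose that there are a sequence of $\beta$-critical pairs with $\beta\to0$, and positive functions $g\not\equiv1$, with $\CD(g)\le0$. We omit the index of the sequence. Constants depend only on $N$, and $f'$ means $\nu\p_xf$.

Write $v=a+b+c$ with $b=\PP_-v$, and set $w=b+c$ and $|w|_*^2=\sum\delta(k)|\hat w(k)|^2$. For small $\beta$ we have $\psi\ge0$ outside $\Sigma_1$. By Definition \ref{def:critical} and the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:embed}
\|c\|_\infty\le\sqrt\beta\,|w|_*,\qquad \|w\|_\infty+\|w'\|_{L^2}\le C|w|_* .
\end{equation}
In the variables $y_1=Lx$ and $y_2=KLx$, we have
$$
a=2\,\mathrm{Re}\big(Z(y_1)e^{iy_2}\big),\qquad Z(y_1)=\sum_jA_je^{i7^jy_1},\qquad b=b(y_1),\qquad \nu\p_x=\p_{y_2}+K^{-1}\p_{y_1}.
$$
For trigonometric polynomials in $(y_1,y_2)$ of bounded degree, the mean in $x$ equals the mean on $\T^2$ when $K$ is large.\\

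\noindent\textbf{Step 1: bounds.} The inequality $\CD(g)\le0$ reads
\begin{equation}\label{eq:Dneg}
\av{(g'/g)^2}+\av{b\Psi b}+\av{c\Psi c}\le2\sum_j\kappa_j\rho_j\le CR .
\end{equation}
As $g>0$, we have $|\hat g(k)|\le\hat g(0)$. Since $\psi(0)\ge1/\beta$, we get $(\hat g(0)-1)^2\le C\beta\,\hat g(0)^2$. Hence $\hat g(0)$, $a$ and $b$ are bounded. Next, \eqref{eq:Dneg} gives $\av{w'^2}\le\av{g'^2}\le CR\|g\|_\infty^2$, and so $|w|_*^2\le CR(1+\|g\|_\infty^2)$. By \eqref{eq:embed}, $\|g\|_\infty\le C+C\sqrt\beta(1+\|g\|_\infty)$. It follows that
$$
\|g\|_\infty\le C,\qquad |w|_*\le C\sqrt R,\qquad \|c\|_\infty\to0 .
$$
In particular $R>0$, because $g\not\equiv1$.\\

\noindent\textbf{Step 2: $R\to0$.} Along a subsequence, $Z$ and $b$ converge. In this step we keep the same letters for their limits. Let $u=1+b$ and $U=u(y_1)+2\,\mathrm{Re}(Z(y_1)e^{iy_2})$. The curves $x\mapsto(Lx,KLx)$ become dense in $\T^2$, so $U\ge0$, that is, $u\ge2|Z|$. For any real trigonometric polynomial $\phi(y_1,y_2)$,
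$$
\av{(g'/g)^2}\ge-2\av{\phi'g}-\av{\phi^2g^2}\longrightarrow2\av{\phi\,\p_{y_2}U}-\av{\phi^2U^2}.
$$
Let $e>0$ and let $\phi$ approximate $\p_{y_2}U/(U+e)^2$ uniformly. We deduce from \eqref{eq:Dneg} that
$$
\Big\langle\frac{(\p_{y_2}U)^2}{(U+e)^2}\Big\rangle+\frac23\av{(u-1)^2}-2\av{|Z|^2}\le0 .
$$
We integrate in $y_2$, using $\big\langle\frac{s\sin^2y}{(1+\sqrt s\cos y)^2}\big\rangle=(1-s)^{-1/2}-1$ for $0\le s<1$, and let $e\to0$. Setting $s=4|Z|^2/u^2\in(0,1]$ where $Z\ne0$, and $s=0$ elsewhere, we obtain
\begin{equation}\label{eq:local}
\Big\langle(1-s)^{-1/2}-1+\frac23(u-1)^2-\frac s2u^2\Big\rangle\le0 .
\end{equation}
The minimum of $\frac23(u-1)^2-\frac s2u^2$ over $u\in\R$ is $-\frac{2s}{4-3s}$. So the integrand is at least $(1-s)^{-1/2}-\frac{4-s}{4-3s}$. This quantity is positive for $s\in(0,1]$, because
$$
(4-3s)^2-(1-s)(4-s)^2=s^3 .
$$
Hence \eqref{eq:local} forces $Z\equiv0$, which means that $R\to0$.\\

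\noindent\textbf{Step 3: expansion.} We now have $\|v\|_\infty+\|v'\|_{L^2}\le C\sqrt R\to0$. Expanding $(1+v)^{-2}$,
$$
\CD(g)=|w|_*^2-2\av{vv'^2}+3\av{v^2v'^2}+O(R^{5/2}).
$$
By \eqref{eq:nonres}, $\av{aa'^2}=0$. After an integration by parts,
$$
-2\av{vv'^2}=2\big\langle w\big((a^2)''-a'^2\big)\big\rangle+O(\sqrt R\,|w|_*^2).
$$
The first term on the right is $O(R|w|_*)$, so $\CD(g)\le0$ implies $|w|_*\le CR$. By \eqref{eq:embed}, the contribution of $c$ to this term is $o(R^2)$. Moreover $\av{b(a^2)''}=\av{b''a^2}=o(R^2)$ since $K\to\infty$, and
$$
\av{ba'^2}=2\av{b|Z|^2}+o(R^2),\qquad\av{v^2v'^2}=2\av{|Z|^4}+o(R^2).
$$
Since $\av b=0$ and $\av{|Z|^2}=R$, we find
$$
\CD(g)\ge\frac23\av{b^2}-4\av{b|Z|^2}+6\av{|Z|^4}+o(R^2)=\frac23\Big\langle\big(b-3(|Z|^2-R)\big)^2\Big\rangle+6R^2+o(R^2).
$$
This is eventually positive, which is a contradiction.
\end{proof}

\subsection{Amplitude equations}

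Let $(m,I_c)$ be critical. The linear part of \eqref{eq:v} is self-adjoint, with kernel $\PP\CH\simeq\K^N$ and a spectral gap. The map $v\mapsto v\Psi v$ is a bounded quadratic map of $\CH$, and $\Psi$ depends linearly and continuously on $I\in C(\T)$. We multiply $v\Psi v$ by a smooth cut-off function of $\|v\|^2$, equal to $1$ on a small ball $\|v\|\le d_0$. We then have the following form of the center manifold theorem.

\begin{lemma}[Center manifold and its stable foliation (see chapter 6 of \cite{He}, and \cite{CLL})]\label{lem:center}
Let $r\ge1$. If the support of the cut-off is small enough and $I$ is close to $I_c$ in $C(\T)$, the truncated equation has an invariant manifold $\CW=\{a+h(a),\ a\in\PP\CH\}$, where $h$ takes values in $(1-\PP)\CH$ and $h(0)=0$, $dh(0)=0$.\\
(i) The map $h$ is of class $C^{r+7}$ jointly in $(a,I)$, and commutes with the reflection and, in the periodic setting, with translations. The Neumann setting is obtained by restriction to real $A$.\\
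(ii) There is a continuous retraction $\pi_0:\CH\to\CW$, commuting with the truncated semiflow, such that the orbits of $v$ and $\pi_0v$ approach each other exponentially.\\
(iii) If $\pi_0v=\pi_0\tilde v$, then $\|\PP(v-\tilde v)\|\le\|(1-\PP)(v-\tilde v)\|$.
\end{lemma}

\noindent Assume that $\delta(k_j)=-\lambda$ for all $j$. By translation invariance and \eqref{eq:nonres}, the only monomials of degree at most $5$ in $\dot A_j$ are products of $A_j$ with some $\rho_l$. Their coefficients are real by reflection invariance. The flow on $\CW$ is therefore given by
\begin{equation}\label{eq:amplitude}
\dot A_j=A_j\Big(\lambda-\sum_lM_{jl}\rho_l-Q_j(\rho)\Big)+O(|A|^6),
\end{equation}
where $M$ is a real matrix and the $Q_j$ are real quadratic forms. We set $\theta(k)=1/\delta(k)$ for $k\notin\Sigma_1$, and $\theta^\pm_{jl}=\theta(k_j\pm k_l)$. For a single mode, the cubic coefficient below goes back to \cite{FH}.

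\begin{lemma}\label{lem:coef}
For a $\beta$-critical pair, and $j\ne l$,
\begin{equation}\label{eq:M}
\begin{aligned}
M_{jl}&=(\kappa_j+\kappa_l)\sum_\pm\Big(1-\big[\kappa_l+(\omega_j\pm\omega_l)^2\big]\theta^\pm_{jl}\Big)+2\kappa_l(1-\mu\kappa_j),\\
M_{jj}&=\kappa_j\big(1-5\kappa_j\theta^+_{jj}\big)+2\kappa_j(1-\mu\kappa_j).
\end{aligned}
\end{equation}
Moreover, there is a matrix $\Gamma$ depending only on $N$ such that, uniformly over $\beta$-critical pairs,
\begin{equation}\label{eq:Q}
Q_j(\rho)\underset{\beta\to0}{\longrightarrow}4\rho_j^2+6\sum_l\rho_l^2+R\,(\Gamma\rho)_j .
\end{equation}
\end{lemma}

\begin{proof}
Define $w$ by $\hat h(k)=\theta(k)\hat w(k)$ for $k\notin\Sigma_1$, and $\PP w=0$. Then $\Psi h$ has Fourier coefficients $(1-\nu^2k^2\theta(k))\hat w(k)$. With $v=a+h$, the invariance of $\CW$ reads
\begin{equation}\label{eq:rec}
\dot a=-\PP(v\Psi v),\qquad w=-(1-\PP)(v\Psi v)-dh(a)\dot a .
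\end{equation}
These relations determine successively the homogeneous parts $\dot a_i$, $w_i$, $h_i$ of degree $i$ in $(A,\bar A)$.

First, $\dot a_2=0$ and $w_2=-a\Psi a$. The coefficients of $w_2$ at the frequencies $k_j+k_l$, $k_j-k_l$, $2k_j$ and $0$ are respectively
$$
(\kappa_j+\kappa_l)A_jA_l,\qquad(\kappa_j+\kappa_l)A_j\bar A_l,\qquad\kappa_jA_j^2,\qquad2\sum_l\kappa_l\rho_l .
$$
In $\dot a_3=-\PP(a\Psi h_2+h_2\Psi a)$, the product of the mode $k$ of $w_2$ with the mode $\pm k_l$ of $a$ comes with the factor $-\big(1-(\kappa_l+\nu^2k^2)\theta(k)\big)$. Since $\theta(0)=\mu$, this gives \eqref{eq:M}.

By \eqref{eq:nonres}, up to degree $5$ we may treat the $\varphi_j=k_jx$ as independent angles. The recursion then shows that the coefficients of $Q$ are polynomials, depending only on $N$, in the $\omega_j$ and in the numbers $\theta(\sum c_jk_j)$ with $\sum|c_j|\le4$. When $\beta\to0$, we have $\omega_j\to1$, $\theta\to3/2$ on $\Sigma_-$, and the other values of $\theta$ tend to $0$. So it is enough to run \eqref{eq:rec} at this limit point, where
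$$
\Psi v=-a+w,\qquad h=\tfrac32\PP_-w,\qquad-v\Psi v=a^2+ah-aw-hw .
$$
Write $a=Z+\bar Z$ with $Z=\sum A_je^{i\varphi_j}$. Then
$$
w_2=a^2,\qquad h_2=3(|Z|^2-R),\qquad\dot a_3=\PP(ah_2-a^3)=-3Ra,\qquad h_3=0 .
$$
Let $\equiv$ denote equality up to a multiple of the polynomial $R$. As $\dot a_3\equiv0$, we obtain
$$
w_3\equiv ah_2-a^3,\qquad w_4\equiv a^4-2a^2h_2,\qquad h_4\equiv\tfrac32\PP_-\big(6|Z|^4-12|Z|^4\big)=-9\PP_-|Z|^4,
$$
and
$$
\dot a_5=\PP(ah_4-aw_4-h_2w_3)\equiv\PP\big(ah_4-ah_2^2+3a^3h_2-a^5\big).
$$
Let $T_j$ be the coefficient of $e^{i\varphi_j}$ in $|Z|^4Z$. Modulo $R$, the four terms contribute to $\dot A_j$ respectively
$$
-9T_j+9A_j\av{|Z|^4},\qquad-9T_j,\qquad27T_j,\qquad-10T_j .
$$
With $S=\sum\rho_l^2$, a direct expansion gives $\av{|Z|^4}=2R^2-S$ and $T_j=A_j(6R^2-6R\rho_j-3S+4\rho_j^2)$. The sum of the four terms is thus $-T_j+9A_j\av{|Z|^4}\equiv-A_j(4\rho_j^2+6S)$, which proves \eqref{eq:Q}.
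\end{proof}

\noindent The matrix $M$ is not symmetric, although the kernel is. The next lemma shows that it can be chosen freely near a very degenerate matrix. We fix a partition of $\{1,\dots,N\}$ into blocks, and write $j\sim l$ when $j$ and $l$ lie in the same block.

\begin{lemma}\label{lem:choice}
Let $I_0$ be a smooth kernel with $\hat I_0(k)>0$ for all $k$, and let $r\ge1$, $\eta>0$, $\beta\in(0,1/2)$. For suitable $K$ and $L$, there exist a $\beta$-critical pair $(m,I_c)$, and numbers $\gamma>0$ and $q_l\in[3-\beta,3+\beta]$, such that $I_c-I_0$ is a trigonometric polynomial, $\|I_c-I_0\|_{C^r}<\eta$, and
\begin{equation}\label{eq:M0}
M_{jl}=q_l\,(1+\gamma\mathbf 1_{j\sim l}).
\end{equation}
Moreover, \eqref{eq:M} defines an affine bijection from the $N^2$ parameters $\Theta=\big((\theta^+_{jl})_{j\le l},(\theta^-_{jl})_{j<l}\big)$ onto the space of $N\times N$ matrices.
\end{lemma}

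\begin{proof}
For $j\ne l$ we have $M_{jl}=u^0_{jl}+\kappa_lu^1_{jl}-2\mu\kappa_j\kappa_l$, with the symmetric quantities
$$
u^0_{jl}=(\kappa_j+\kappa_l)\big(2-(\omega_j+\omega_l)^2\theta^+_{jl}-(\omega_j-\omega_l)^2\theta^-_{jl}\big),\qquad u^1_{jl}=2-(\kappa_j+\kappa_l)(\theta^+_{jl}+\theta^-_{jl}).
$$
The map $(\theta^+_{jl},\theta^-_{jl})\mapsto(u^0_{jl},u^1_{jl})$ is invertible because $\omega_j\omega_l\ne0$. The map $(u^0_{jl},u^1_{jl})\mapsto(M_{jl},M_{lj})$ is invertible because $\kappa_j\neq\kappa_l$. Also $M_{jj}$ determines $\theta^+_{jj}$. This proves the last assertion.

Take $\xi>0$ small and set $q_l=4-8\xi+(3\xi-1)\kappa_l$. Let $\Theta(\mu,\gamma)$ be the solution of \eqref{eq:M0}; it is continuous in $(\mu,\gamma)$. For $\mu=\gamma=0$ it is given by $u^0_{jl}=4-8\xi$, $u^1_{jl}=3\xi-1$ and $5\kappa_j^2\theta^+_{jj}=3\kappa_j-q_j$. Hence, as $K\to\infty$,
$$
q_l\to3-5\xi,\qquad\theta^+_{jl}\to\xi\quad(j\le l),\qquad\theta^-_{jl}\to\frac{3-5\xi}2\quad(j<l).
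$$
We choose $\xi$ small and then $K$ large. For all small $\mu$ and $\gamma$, the $\theta^+_{jl}$ are then positive and as small as we wish, while $\theta^-_{jl}$ and $q_l$ are as close as we wish to $3/2$ and $3$.

Let $\Sigma$ be the union of $\Sigma_1$, $\Sigma_-$ and $\{\pm(k_j+k_l),\ j\le l\}$. We define
$$
\hat I_c(\pm k_j)=-\mu\kappa_j,\qquad\hat I_c(k)=\mu\Big(\frac1{\theta(k)}-\nu^2k^2\Big)\ \text{ on }\Sigma\setminus\Sigma_1,\qquad\hat I_c=\hat I_0\ \text{ outside }\Sigma .
$$
Since $\Sigma\subset L\mathbb Z\setminus\{0\}$,
$$
\|I_c-I_0\|_{C^r}\le C_r\sum_{|k|\ge L}|k|^r\hat I_0(k)+C\mu,
$$
where $C$ stays bounded as $\mu,\gamma\to0$. We choose $L$ large and then $\mu$ small, so that $I_c$ is positive and $\|I_c-I_0\|_{C^r}<\eta$. Finally, $\sum_{k\notin\Sigma}(\nu^2k^2+\hat I_0(k)/\mu)^{-1}$ tends to $0$ with $\mu$, by dominated convergence. So the pair is $\beta$-critical for $\mu$ small enough.
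\end{proof}

\section{Long time behavior beyond the threshold}\label{sec:results}

In all that follows, $\CN$ is a closed connected smooth manifold, $X$ is a smooth vector field on $\CN$, $r\ge1$ is an integer and $\eta>0$. The $C^r$ norms on $\CN\times\U^N$ are computed with a product metric.

\begin{definition}\label{def:realize}
A semiflow $(\Phi_t)$ on a metric space \emph{reduces} to a compact invariant set $\CM$ if there exist an open, dense and positively invariant set $\mathcal O\supset\CM$, and a continuous retraction $\pi:\mathcal O\to\CM$ commuting with $\Phi_t$, such that
\begin{itemize}
\item[(i)] for all $u\in\mathcal O$, the distance between $\Phi_tu$ and $\Phi_t\pi u$ tends to $0$ exponentially,
\item[(ii)] the image by $\pi$ of any nonempty open set has nonempty interior in $\CM$.
\end{itemize}
It \emph{realizes $X$ with precision $(r,\eta)$} if moreover $\CM$ is a $C^r$ submanifold and, for some $N$, a $C^r$ diffeomorphism $\zeta:\CM\to\CN\times\U^N$ transforms the flow on $\CM$ into that of $c\widetilde X$, where $c>0$ is a constant and
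$$
\|\widetilde X-(X,0)\|_{C^r}<\eta .
$$
\end{definition}

\noindent By (ii), the preimage under $\pi$ of a dense set is dense, and the preimage of a residual set is residual. It follows that two successive reductions give a reduction. In the Neumann setting, $\CM$ consists of $2^N$ disjoint copies of $\CN$, each of them carrying a small perturbation of $X$.

\begin{theo}[{\bf Every flow is realized}]\label{theo:main}
Let $I_0$ be a smooth kernel with $\hat I_0\ge0$. For all $\CN$, $X$, $r$ and $\eta$, there exist $m>0$ and a smooth kernel $I$ with $\|I-I_0\|_{C^r}<\eta$ such that the following holds in both settings.
\begin{enumerate}
\item The semiflow of \eqref{eq:main} on $\CH_+$ realizes $X$ with precision $(r,\eta)$.
\item The $\CN$-component of $\zeta(g)$ is a continuous function of the moduli of finitely many Fourier coefficients of $g$.
\item These properties persist for all kernels close enough to $I$ in $C(\T)$.
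\end{enumerate}
If $\hat I_0(k)>0$ for all $k$, then $I-I_0$ can be taken to be a trigonometric polynomial.
\end{theo}

\noindent For the kernel $I_0$ itself, $\CD(g)>0$ unless $g\equiv1$, and all solutions tend to $1$ for every $m$, as in \cite{Po}. Let us give some examples of what happens nearby.

\begin{coro}\label{coro}
Let $G$ be a centered Gaussian density on $\R$, and $\eta\in(0,1)$. Each of the following behaviors occurs for some $m>0$ and some kernel $I$ which is the periodization of an even, analytic, log-concave probability density $J$ with $(1-\eta)G\le J\le(1+\eta)G$.
\begin{enumerate}
\item In the Neumann setting, an open and dense set of solutions converges to nonconstant time-periodic solutions.
\item In the Neumann setting, for a residual set of initial conditions, the $\omega$-limit set is a closed three dimensional manifold on which \eqref{eq:main} is a transitive Anosov flow.
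\item In the periodic setting, an open and dense set of solutions does not converge, even up to translations.
\end{enumerate}
In particular, \eqref{eq:main} has no strict Lyapunov functional in general.
\end{coro}

\begin{proof}
Let $I_0$ be the periodization of $G$, normalized to have mean $1$. Its Fourier coefficients are positive. If $I$ is given by Theorem \ref{theo:main} with $r=2$ and a small error, then $J=G\,I/I_0$ has periodization $I$ and has the required properties.

For the first point, take the rotation of the circle. For the second one, take the geodesic flow of a closed hyperbolic surface. It is a transitive Anosov flow, hence it is structurally stable and its points with a dense forward orbit form a residual set \cite{KH}. For the third one, take any $X$ without zeros. If $g(t)$ converges up to translations, the moduli of its Fourier coefficients converge. So does the $\CN$-component of the orbit of $\pi g^0$. This is impossible, since its velocity stays close to $cX$.
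\end{proof}

\noindent Our second theorem shows that such kernels are not exceptional. Let $\mathcal K$ be the set of even nonnegative Schwartz functions on $\R$ with integral $1$. It is closed in the Schwartz space, hence it is a Baire space. For $J\in\mathcal K$, consider
\begin{equation}\label{eq:line}
\p_tg=m\,\p_x^2g+g\Big(1-\int_\R J(x-y)g(t,y)\,dy\Big),\qquad x\in\R .
\end{equation}

\begin{theo}[{\bf A generic kernel realizes all flows}]\label{theo:generic}
There is a residual set of $J\in\mathcal K$ with the following property. For all $\CN$, $X$, $r$ and $\eta$, there exist $m>0$ and $\ell>0$ such that \eqref{eq:line} realizes $X$ with precision $(r,\eta)$, both among the nonnegative nonzero $\ell$-periodic solutions and among the even ones.
\end{theo}

\begin{remark}
The manifold $\CM$ that we construct is close to the state $1$, the motion on it is slow, and $m$ is small. The last point cannot be avoided near a constant kernel, in view of \cite{Co}. On the line, we claim attraction only among solutions with the given period. Some exceptional initial conditions must also be allowed, since $1$ is always a steady state.
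\end{remark}

\section{Reduction of the dynamics - The proofs of Theorems \ref{theo:main} and \ref{theo:generic}}\label{sec:proof}

We fix $\CN$, $X$, $r$ and $\eta$. Only finitely many smallness conditions will be imposed, so the same choices work in both settings.

\subsection{A reduction principle}

Let $\CY$ be a compact manifold. If it has a boundary, vector fields are assumed to point strictly inward there. Recall that a \emph{Morse decomposition} is a family of disjoint compact invariant sets $\CZ_0,\dots,\CZ_s$ such that every entire orbit outside their union goes from some $\CZ_i$ to some $\CZ_j$ with $j<i$.

We say that a $C^r$ vector field is \emph{regular} if it has a Morse decomposition into closed $r$-normally hyperbolic submanifolds, where $\CZ_0$ has no unstable direction and the other $\CZ_i$ have at least one at each point. We call $\CZ_0$ its \emph{attractor}. A normally hyperbolic manifold of equilibria is $r$-normally hyperbolic for every $r$.

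We use two classical results. Morse decompositions persist under small perturbations \cite[chapter II]{Con}. An $r$-normally hyperbolic manifold persists under $C^r$ small perturbations as a $C^r$ close and $r$-normally hyperbolic manifold. The orbits which stay near it form its local stable manifold, which is a continuous bundle of strong stable leaves \cite[Theorem 4.1]{HPS}. We deduce three facts.
\begin{itemize}
\item[(a)] Regularity is an open property in $C^r$, and the attractor varies continuously in $C^r$.
\item[(b)] A regular flow reduces to its attractor. Indeed, the stable sets of $\CZ_1,\dots,\CZ_s$ are countable unions of submanifolds of positive codimension, so the basin of $\CZ_0$ is open and dense. The projection along the strong stable leaves is an open map, and the flow extends it to the basin.
\item[(c)] If $V$ is regular, so is its product $(V,0)$ with the zero field of a closed manifold.
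\end{itemize}

\noindent We call a vector field \emph{good} if all the fields in some $C^r$ neighborhood of it realize $X$ with precision $(r,\eta)$. This is an open property, and it is invariant under multiplication by a positive constant.

\begin{lemma}\label{lem:slow}
Let $V$ and $V_1$ be smooth, and let $V$ be regular with a smooth attractor $\CZ_0$. Let $\zeta$ be a smooth map from a neighborhood of $\CZ_0$ to a manifold $\CY'$, which is constant along the orbits of $V$ and restricts to a diffeomorphism $\CZ_0\to\CY'$. Denote by $\overline V_1$ the field $d\zeta(V_1)|_{\CZ_0}$ on $\CY'$.

As $\tau\to0^+$ and $V'\to V_1$ in $C^r$, the field $V+\tau V'$ is regular, and $\zeta$ maps its attractor diffeomorphically onto $\CY'$ and transforms the field into $\tau(\overline V_1+o(1))$ in $C^r$. In particular, if $\overline V_1$ is good, then so is $V+\tau V'$ for $\tau$ small and $V'$ close to $V_1$.
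\end{lemma}

\begin{proof}
By (a), the attractor is the image of a section $\iota$ of $\zeta$, which converges in $C^r$ to $(\zeta|_{\CZ_0})^{-1}$. Since $d\zeta(V)=0$, the transformed field is $\tau\,d\zeta(V')\circ\iota$. This proves the first part. The second one follows from (b), because the fields near $V+\tau V'$ have the same form.
\end{proof}

\subsection{The proof of Theorem \ref{theo:main}}

We first reduce \eqref{eq:amplitude} to a replicator system. For $z\in\K^N$, let $p_j=|z_j|^2$. Given a partition into $B$ blocks, let $P_\alpha$ be the sum of the $p_j$ over the block $\alpha$, and let $\CY$ be the product of spheres $\{P_1=\dots=P_B=1\}$. The \emph{replicator field} with fitness $f=f(p)$ is the field on $\CY$ given by
\begin{equation}\label{eq:replicator}
\dot z_j=z_j\Big(f_j-\sum_{l\sim j}p_lf_l\Big).
\end{equation}
It is unchanged if we add the same function to all the $f_j$ of a block. The following lemma is proved after the theorem.

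\begin{lemma}\label{lem:replicator}
There exist $N\ge2$, a partition of $\{1,\dots,N\}$ into blocks and a matrix $W$ such that the replicator field with fitness
$$
f_j=(Wp)_j-\tfrac49\,p_j^2
$$
is good. For this field and those near it, the $\CN$-component of $\zeta$ is a continuous function of $p$.
\end{lemma}

\noindent\textbf{Step 1: choice of the kernel.} Replacing $I_0$ by a convex combination with a small multiple of a Poisson kernel, we may assume that $\hat I_0>0$. Take $N$, the blocks and $W$ from Lemma \ref{lem:replicator}, and set $W'=W+\frac B9\Gamma$. For a $\beta$-critical pair and $|q_l-3|\le\beta$, consider
\begin{equation}\label{eq:fitness}
f_j=(W'p)_j-Q_j(p_1/q_1,\dots,p_N/q_N).
\end{equation}
By \eqref{eq:Q}, as $\beta\to0$ this converges on $\CY$ to $(Wp)_j-\frac49p_j^2-\frac23\sum_lp_l^2$. The last term does not affect \eqref{eq:replicator}. So we can fix $\beta\le\beta_0(N)$ such that the replicator field with fitness \eqref{eq:fitness} is good. We then take $(m,I_c)$, $\gamma$ and $q$ from Lemma \ref{lem:choice}.

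We now perturb $I_c$ by changing its Fourier coefficients on $\Sigma$. The matrix $M$ is a $C^1$ function of $(\lambda,\Theta)$, and $\p_\Theta M$ is invertible at $\lambda=0$ by Lemma \ref{lem:choice}. By the implicit function theorem there are kernels $I^\eps$, tending to $I_c$ as $\eps\to0^+$, for which
$$
\lambda=\eps(B+\gamma),\qquad M_{jl}=q_l\,\big(1+\gamma\mathbf 1_{j\sim l}-\eps W'_{jl}\big).
$$

\noindent\textbf{Step 2: the flow on the center manifold.} Let $\CR=\sum q_j\rho_j$. For small $\eps$ we have $M_{jl}\ge\frac34q_l$, so \eqref{eq:amplitude} gives $\dot\CR\le2\CR(\lambda-\frac34\CR+C\CR^2)$ near the origin. Hence there is $d_1>0$, independent of $\eps$, such that
\begin{equation}\label{eq:annulus}
\dot\CR<0\quad\text{for }2\lambda\le\CR\le d_1 ,
\end{equation}
and such that the part $\{\CR\le d_1\}$ of $\CW$ lies in the ball $\|v\|<d_0$ and satisfies $1+v>0$.

On the ball $\mathcal B=\{\CR\le2\lambda\}$ we set $A_j=\sqrt{\eps/q_j}\,z_j$ and take $\eps t$ as the new time. Then $\mathcal B=\{\sum P_\alpha\le2(B+\gamma)\}$. For $j$ in the block $\alpha$, equation \eqref{eq:amplitude} becomes
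\begin{equation}\label{eq:scaled}
\dot z_j=z_j\Big(B+\gamma-\sum_{\alpha'}P_{\alpha'}-\gamma P_\alpha\Big)+\eps\big(z_jf_j+o(1)\big),
\end{equation}
with $f$ given by \eqref{eq:fitness}. The term $o(1)$ tends to $0$ in $C^r(\mathcal B)$, because the remainder in \eqref{eq:amplitude} contributes $O(\eps^{3/2})$ to \eqref{eq:scaled}.

Let $V$ be the field \eqref{eq:scaled} for $\eps=0$. It preserves the direction of each block of $z$, and
$$
\dot P_\alpha=2P_\alpha\Big(B+\gamma-\sum_{\alpha'}P_{\alpha'}-\gamma P_\alpha\Big).
$$
The strictly concave function $(B+\gamma)\sum P_\alpha-\frac12(\sum P_\alpha)^2-\frac\gamma2\sum P_\alpha^2$ increases strictly along nonconstant orbits. For each set of $i$ blocks there is exactly one equilibrium with this support, namely $P_\alpha=(B+\gamma)/(i+\gamma)$. It is linearly stable within its face, by concavity. Each missing block has there the positive growth rate $\gamma(B+\gamma)/(i+\gamma)$. In the variable $z$, these equilibria give normally hyperbolic manifolds, and only $\CY$ has no unstable direction.

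Every entire orbit converges to equilibria in both directions of time. Its forward limit has the same support as the orbit, since missing blocks are repelled. If the orbit is not constant, its backward limit is a different equilibrium, and so has a strictly smaller support. Ordering the manifolds by the size of the support thus gives a Morse decomposition. Hence $V$ is regular, with attractor $\CY$.

We apply Lemma \ref{lem:slow}, with $\zeta$ the normalization of each block. The field $\overline V_1$ is the replicator field with fitness \eqref{eq:fitness}. Therefore \eqref{eq:scaled} is good on $\mathcal B$ for small $\eps$.\\

\noindent\textbf{Step 3: return to the equation.} Choose $d<d_0$ such that $\|v\|\le d$ implies $\CR\le d_1/2$. Fix $\eps$ so small that Step 2 applies, that $\|I^\eps-I_0\|_{C^r}<\eta$, and that $I^\eps$ lies in the interior of the neighborhoods given by Theorem \ref{theo:global} and Lemma \ref{lem:center}. We take $I=I^\eps$. By Lemma \ref{lem:center}(i), inequality \eqref{eq:annulus} and the goodness of the field on $\mathcal B$ persist for kernels close to $I$ in $C(\T)$. The rest of the argument applies to any such kernel.

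Let $\Phi_t$ be the semiflow of the equation and $\widetilde\Phi_t$ the flow on $\CW$. For $g^0\in\CH_+$ and $T$ as in Theorem \ref{theo:global}, the function $g(t)-1$ solves the truncated equation for $t\ge T$. We define
$$
\Pi(g^0)=\widetilde\Phi_{-T}\,\pi_0\big(\Phi_Tg^0-1\big)\in\CW .
$$
This does not depend on $T$. The map $\Pi$ is continuous and intertwines $\Phi_t$ and $\widetilde\Phi_t$. The orbit of $\Pi(g^0)$ approaches $g(t)-1$ exponentially. It therefore reaches $\{\CR<d_1\}$, and then the interior of $\mathcal B$ by \eqref{eq:annulus}.

We claim that $\Pi$ maps every nonempty open subset of $\CH_+$ onto a set with nonempty interior. Such an open set contains a positive function $g^0$, which is an interior point of $\CH_+$ in $\CH$. The linearized equation along its orbit has the form $\p_tw=\nu^2\p_x^2w+\mathcal A(t)w$, where $\mathcal A(t)$ is uniformly bounded on $\CH$. The adjoint equation has the backward uniqueness property \cite{BT}, so $d\Phi_T(g^0)$ has dense range. We can thus find a subspace $E\subset\CH$, with the same dimension as $\CW$, on which $d\Phi_T(g^0)$ is injective, and whose image lies in the cone $\|(1-\PP)w\|\le\frac12\|\PP w\|$. If $g_1\ne g_2$ belong to a small disc of $g^0+E$ centered at $g^0$, then $w=\Phi_Tg_1-\Phi_Tg_2$ satisfies $\|(1-\PP)w\|<\|\PP w\|$. By Lemma \ref{lem:center}(iii), $\Pi$ is injective on this disc. The claim follows from the invariance of domain.

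By Step 2, the flow on $\mathcal B$ reduces to a manifold $\CM_1$, with some data $(\mathcal O_1,\pi_1)$, and realizes $X$. Let $\mathcal O$ be the set of $g^0$ such that $\widetilde\Phi_t\Pi(g^0)\in\mathcal O_1$ for large $t$. It is open, and it is dense by the claim. The map
$$
\pi(g^0)=1+\widetilde\Phi_{-t}\,\pi_1\,\widetilde\Phi_t\,\Pi(g^0),\qquad t\text{ large},
$$
is a retraction of $\mathcal O$ onto $\CM=1+\CM_1$ with the properties of Definition \ref{def:realize}. Finally, $p_j=q_j|\hat g(k_j)|^2/\eps$ on $\CM$, and the second point of the theorem follows from Lemma \ref{lem:replicator}. \qed

\begin{proof}[Proof of Lemma \ref{lem:replicator}]
We use $n$ blocks of size two, which carry the slow variables, and $H$ blocks of size three, which relax quickly and act as the nodes of a neural network. Fast and slow networks were used in a similar way in \cite{Va}.\\

\noindent\textbf{Step 1: the pairs.} Embed $\CN$ in the ball $\{|s|<1/4\}$ of some $\R^n$. Let $\mathcal S$ be the product of $n$ unit spheres of $\K^2$, with coordinates $z_{i,\pm}$, and let $s_i=p_{i,+}-p_{i,-}\in[-1,1]$. To a smooth map $F:[-1,1]^n\to\R^n$ we associate the replicator field $V_F$ on $\mathcal S$ with fitness $f_{i,\pm}=\pm F_i(s)/2$. It reads
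$$
\dot z_{i,+}=p_{i,-}F_i\,z_{i,+},\qquad\dot z_{i,-}=-p_{i,+}F_i\,z_{i,-},\qquad\text{so that}\qquad\dot s_i=(1-s_i^2)F_i(s).
$$

There is a smooth function $\Lambda$ on the cube which equals $\mathrm{dist}(s,\CN)^2$ near $\CN$ and $|s|^2/2$ for $|s|\ge3/4$, and whose critical points outside $\CN$ are nondegenerate, are not local minima, and lie in $\{|s|<1/2\}$. To see this, remove from $\{|s|\le1/2\}$ a thin open tube around $\CN$. Every component of the remaining cobordism meets the boundary of the tube. By \cite[Theorem 8.1]{Mi}, it carries a Morse function without critical points of index $0$, which we glue to the two given functions.

Let $X^0$ be the gradient of $-\Lambda$ for a metric on the open cube which is Euclidean for $|s|\le1/2$ and equals $\sum ds_i^2/(1-s_i^2)$ for $|s|\ge3/4$. Set $F^0_i=X^0_i/(1-s_i^2)$. This map equals $-s$ for $|s|\ge3/4$, so it is smooth on the closed cube. The equilibria of $V_{F^0}$ form the following manifolds:
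\begin{itemize}
\item the set $\{s\in\CN\}$, which is normally attracting;
\item the sets $\{s=c\}$, where $c$ is another critical point of $\Lambda$, which are normally hyperbolic and unstable;
\item the sets $\{s=e\}$, where $e\in\{0,\pm1\}^n\setminus\{0\}$. There, $s_i$ decays at rate $1$ if $e_i=0$, and the vanishing coordinate $z_{i,\mp}$ grows at rate $1$ if $e_i=\pm1$.
\end{itemize}
The function $\Lambda(s)$ is constant on each of them, and decreases strictly along the other orbits. Thus $V_{F^0}$ is regular, with attractor $\{s\in\CN\}$.

Near this attractor, let $\zeta$ consist of the point of $\CN$ closest to $s$ and of the $2n$ phases $z_{i,\pm}/|z_{i,\pm}|$. It is constant along the orbits of $V_{F^0}$. Let $X^1$ be an extension of $X$ supported in $\{|s|<1/2\}$, and let $F^1_i=X^1_i/(1-s_i^2)$. By Lemma \ref{lem:slow}, for a small $\tau_1>0$ and $F=F^0+\tau_1F^1$, the field $V_F$ is regular, and $\zeta$ transforms the field on its attractor into $\tau_1\widetilde X$, with $\|\widetilde X-(X,0)\|_{C^r}<\eta$. By (a), this remains true if $F$ is replaced by a map close to it in $C^r$.\\

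\noindent\textbf{Step 2: approximation.} Let
$$
\sigma(y)=\frac{2\sqrt{1+3y}-1}3,\qquad|y|\le\frac15 .
$$
The functions $s\mapsto\sigma(w\cdot s)$ with $\sum|w_i|<1/5$ span a dense subspace of $C^r([-1,1]^n)$. We recall the classical argument (see \cite{Pi}). Differentiating with respect to $w$ at $w=0$ shows that the closed span contains every monomial of degree $i$ multiplied by $\sigma^{(i)}(0)$, and none of these numbers vanishes. We may therefore assume that the conclusion of Step 1 holds with
$$
F_i(s)=\sum_{u=1}^Hc_{iu}\,\sigma(w_u\cdot s).
$$
By (a), (b) and (c), the field $(V_F,0)$ on $\mathcal S\times\U^{3H}$ is then good.\\

\noindent\textbf{Step 3: the triples.} We add $H$ blocks with coordinates $z_{u,e}$, $e=1,2,3$, so that $N=2n+3H$. For $\tau>0$, define the matrix $W$ by
$$
(Wp)_{i,\pm}=\frac49p_{i,\pm}\pm\frac\tau2\sum_uc_{iu}\,p_{u,1},\qquad(Wp)_{u,e}=\frac49\,\mathbf 1_{e=1}\;w_u\cdot s .
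$$
On $\CY$, the quantity $p_{i,\pm}-p_{i,\pm}^2=p_{i,+}p_{i,-}$ is the same for both members of a pair, and so plays no role. The field of the lemma is thus $V+\tau V_1$, where $V_1$ moves only the pairs, with fitness $\pm\frac12\sum_uc_{iu}p_{u,1}$. The field $V$ freezes the pairs, and moves each triple with the fitness
$$
\frac49\big(y\,\mathbf 1_{e=1}-p_e^2\big),\qquad y=w_u\cdot s\in\Big[-\frac15,\frac15\Big],
$$
where we dropped the index $u$.

This fitness is the gradient of the strictly concave function $\frac49(yp_1-\frac13\sum p_e^3)$, which increases strictly along nonconstant orbits. For each nonempty support there is exactly one equilibrium. Up to exchanging $p_2$ and $p_3$, they are listed below, with the growth rates of the missing coordinates divided by $4/9$:
$$
\begin{array}{c|c}
(p_1,p_2,p_3)&\text{growth rates}\\ \hline
(1,0,0)&1-y,\ \ 1-y\\
(0,1,0)&1+y,\ \ 1\\
(0,\frac12,\frac12)&\frac14+y\\
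(\frac{1+y}2,\frac{1-y}2,0)&\frac14(1-y)^2\\
\big(\sigma(y),\frac{1-\sigma(y)}2,\frac{1-\sigma(y)}2\big)&\text{none}
\end{array}
$$
The last line comes from the equation $y=p_1^2-\frac14(1-p_1)^2$. All these rates are positive. Each equilibrium depends smoothly on $y$, and is linearly stable within its face, the Hessian being negative definite there. The argument on supports used for \eqref{eq:scaled} now shows that $V$ is regular. Its attractor is the set where every triple is at its positive equilibrium.

Let $\zeta$ consist of the coordinates of the pairs and of the $3H$ phases of the triples. It is constant along the orbits of $V$, and it identifies the attractor with $\mathcal S\times\U^{3H}$. Since $p_{u,1}=\sigma(w_u\cdot s)$ on the attractor, we have $\overline V_1=(V_F,0)$, which is good. By Lemma \ref{lem:slow}, $V+\tau V_1$ is good for small $\tau$. The $\CN$-component of the resulting coordinates is the point of $\CN$ closest to $s$, which is a continuous function of $p$.
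\end{proof}

\subsection{The proof of Theorem \ref{theo:generic}}

After the change of variable $y=2\pi x/\ell$, the $\ell$-periodic solutions of \eqref{eq:line} solve \eqref{eq:main} with the diffusion rate $m(2\pi/\ell)^2$ and with
$$
J_\ell(y)=\ell\sum_{i\in\mathbb Z}J\Big(\frac{\ell y}{2\pi}+i\ell\Big)=\sum_{k\in\mathbb Z}\hat J\Big(\frac{2\pi k}\ell\Big)e^{iky}
$$
in place of $I$, where $\hat J$ is the Fourier transform of $J$ on $\R$. The map $J\mapsto J_\ell$ is continuous from $\mathcal K$ to $C(\T)$.

Fix $\CN$, $X$, $r$ and $\eta$. Let $\mathcal U$ be the set of $J\in\mathcal K$ such that, for some $m$ and $\ell$, the function $J_\ell$ is a kernel and all kernels close to it in $C(\T)$ realize $X$ with precision $(r,\eta)$ in both settings. This set is open. Let us show that it is dense.

Let $J\in\mathcal K$. As $\hat J$ decays rapidly, the function $x\mapsto J_\ell(2\pi x/\ell)$ tends to $1$ uniformly, with all its derivatives, when $\ell\to0$. We fix $\ell$ small and apply Theorem \ref{theo:main} with $I_0\equiv1$, increasing $r$ and decreasing $\eta$ if needed. This gives a kernel $I$, as close to $1$ as we wish in any given $C^{r'}$ norm. Define
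$$
\widetilde J(x)=J(x)\,\frac{I(2\pi x/\ell)}{J_\ell(2\pi x/\ell)} .
$$
Then $\widetilde J_\ell=I$, so that $\widetilde J$ belongs to $\mathcal K$ and to $\mathcal U$. The quotient is as close to $1$ as we wish, together with any given number of derivatives. Hence $\widetilde J$ can be taken in any neighborhood of $J$.

There are countably many closed manifolds up to diffeomorphism. On each of them and for each $r$, choose a countable set of smooth vector fields which is dense for the $C^r$ norm, and let $\eta$ range over the inverses of the positive integers. The intersection of the corresponding sets $\mathcal U$ is residual. By the triangle inequality, its elements have the stated property. \qed

\end{document}
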